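\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand\PSH{\mathrm{PSH}}
\newcommand\MA{\mathrm{MA}}
\newcommand\per{\mathrm{per}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\bsni{\bigskip\noindent}

\title{Flats and the rank of the space of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any big class on a compact K\"ahler manifold of dimension $n$, we show that every flat of finite energy potentials extends to a flat modelled on concave functions, isometrically for the Darvas distances. In particular, any two potentials lie in an infinite-dimensional flat. We then determine the rank: the whole cone of concave functions on the $n$-simplex always embeds, and $\R^k$ embeds isometrically for the Mabuchi distance if and only if $k\leq n+1$. Along the way we find, in every K\"ahler class, a positive current supported on a closed pluripolar set. Finally, we answer a question of Reboulet and Witt Nystr\"om in the negative, and show that the simplex cannot in general be replaced by an Okounkov body.
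\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq1$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. For $p\in[1,\infty)$, the space $\cE^p=\cE^p(X,\theta)$ of $\theta$-psh functions of finite $p$-energy carries a complete distance $d_p$. In a K\"ahler class, $d_2$ is Mabuchi's distance \cite{mab} and the general $d_p$ is due to Darvas \cite{dar}. Big classes were treated by Darvas--Di Nezza--Lu \cite{ddlc} and Gupta \cite{gup}.

Two potentials $u,v\in\cE^p$ are joined by a distinguished geodesic $s\mapsto[u,v]_s$. We say that a map $t\mapsto u_t$ from a convex set $\Omega$ to $\cE^p$ is \textit{affine} if
$$u_{(1-s)a+sb}=[u_a,u_b]_s\qquad(a,b\in\Omega,\ s\in[0,1]),$$
and we call its image a \textit{flat}. The flat is \textit{complete} if $\Omega$ is a vector space. For $p>1$ geodesics are unique, so any isometric embedding of a convex subset of a normed space is affine.

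Donaldson \cite{don} and Codogni \cite{cod} suggested that flats should play the role of the apartments of a building. Outside the toric case, the following constructions are the closest to our work.
\begin{itemize}
\item Reboulet and Witt Nystr\"om \cite{rwn} start from a continuous psh metric on an ample line bundle and a bounded filtration of its section ring. They embed the cone of bounded \textit{decreasing} convex functions of \textit{one} variable, on the support of the Duistermaat--Heckman measure. They ask whether any two continuous psh metrics lie in such a cone, and raise the problem of K\"ahler and big classes.
\item Darvas and McCleerey \cite{dm} obtain a complete flat $\R^n$ from $n+1$ sections of an ample line bundle without common zeroes.
\item Reboulet \cite{reb} uses finite maps to toric varieties to embed the bounded convex functions on a polytope into a space of \textit{filtrations}. He records, as an ideal statement whose version for metrics was suggested by Witt Nystr\"om, the problem of embedding the bounded convex functions on an Okounkov body.
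\end{itemize}

All three constructions rely on sections of line bundles; Theorems A and B below do not. For a real vector space $W$ and $t\in W$, let $\ell_t(\tau)=\langle t,\tau\rangle$, a function on the algebraic dual $W^*$. We give $W^*$ the $\sigma$-algebra generated by these functions. For $\Omega\subset W$ convex, let $\cC_0(\Omega)$ be the convex set of all concave functions
$$g=\min_{1\leq i\leq m}(\ell_{t_i}+c_i),\qquad t_i\in\Omega,\ c_i\in\R.$$
We write $P(u,v)$ for the largest $\theta$-psh function below $u$ and $v$.

\bsni\textbf{Theorem A.} Let $\Omega\ni0$ be a convex set spanning $W$, and let $u:\Omega\to\cE^p$ be affine.
\begin{enumerate}
\item There are a probability measure $\sigma$ on $W^*$ with $\cC_0(\Omega)\subset L^p(\sigma)$, and an affine map $g\mapsto u^g$ from the $L^p(\sigma)$-closure $\cC^p$ of $\cC_0(\Omega)$ to $\cE^p$, such that
$$u^{\ell_t}=u_t,\qquad u^{g+c}=u^g+c,\qquad u^{\min(g,h)}=P(u^g,u^h),$$
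and
$$d_q(u^g,u^h)=\|g-h\|_{L^q(\sigma)}\quad(1\leq q\leq p),\qquad \|u^g-u^h\|_{L^\infty(X)}=\|g-h\|_{L^\infty(\sigma)}.$$
\item Suppose that $W=\R$, so that $u$ is a geodesic, and that $u_t$ is not of the form $u_0+ct$. Then the support of $\sigma$ is an interval of positive length, and $\cC^p$ contains every continuous concave function on it which lies in $L^p(\sigma)$ and has slopes in $\Omega$.
\end{enumerate}
In particular, any two points of $\cE^p$ lie in a common infinite-dimensional flat.

\bigskip We call $\sigma$ the \textit{spectral measure} of $u$. The main theorem of \cite{rwn} corresponds to the geodesic ray of a filtration, with $g$ bounded (Remark \ref{rem_rwn}). Our second result finds the largest complete flats.

\bsni\textbf{Theorem B.} Let $\{\theta\}$ be any big class on $X$.
\begin{enumerate}
\item Let $\Delta_n$ be the $n$-simplex with its normalised Lebesgue measure. There is an affine map $g\mapsto u^g$ from the cone of \textit{all} integrable concave functions on $\Delta_n$ to $\cE^1$ which, for every $p\in[1,\infty)$, embeds the concave functions in $L^p(\Delta_n)$ isometrically into $(\cE^p,d_p)$.
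\item If $u:\R^k\to\cE^1$ is affine and injective, then $k\leq n+1$. If $k=n+1$, its spectral measure is the normalised Lebesgue measure of an $n$-dimensional convex body.
\end{enumerate}
In particular, Euclidean $\R^k$ embeds isometrically into $(\cE^2,d_2)$ if and only if $k\leq n+1$.

\bigskip The two further statements proposed in \cite{rwn} and \cite{reb} turn out to be false for metrics.

\bsni\textbf{Theorem C.}
\begin{enumerate}
\item Let $L$ be any ample line bundle. The space of continuous psh metrics on $L$ has a dense $G_\delta$ subset, no two elements of which lie in a common flat cone unless they differ by a constant. Hence the question of \cite{rwn} has a negative answer.
\item There is a polarised surface with an Okounkov body $\Delta$ for which no map from the bounded convex functions on $\Delta$ to the space of psh metrics is $(L^p,d_p)$-isometric for all $p\in[1,\infty)$. Here Lebesgue measure is normalised.
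\end{enumerate}

\bsni\textit{Remark 1.} In a K\"ahler class, the map in Theorem B(1) sends bounded functions to bounded potentials, and $u^0$ can be taken uniformly close to any given K\"ahler potential. In particular, every compact K\"ahler manifold carries nontrivial bounded geodesic lines. This was shown for projective manifolds in \cite{dm}.

\bsni\textit{Remark 2.} The proof of Theorem B produces, in any K\"ahler class, $n+1$ closed positive currents supported on closed pluripolar sets, whose complements are Stein and cover $X$. Currents with pluripolar support were studied by McCleerey \cite{mcc} in connection with the transcendental Morse inequality. In his proof of that inequality, Tosatti \cite[Proposition 2.1]{tos} constructs currents supported on closed Lebesgue-null sets, and notes that these sets are not pluripolar in general.

\bsni\textbf{Ideas for the proof.} We first show that an affine map is jointly psh in the point of $X$ and the complexified parameter. The potential $u^g$ is then an infimum of functions $u_t+c$. Along a segment of functions $g$, this infimum lies above the geodesic, being an infimum of geodesics. It also lies below it, by Kiselman's minimum principle, used as in \cite{ross,dr}. The Monge--Amp\`ere energy of $u^g$ is therefore affine and increasing in $g$, and so it is given by a measure $\sigma$. For a complete flat, an estimate of non-pluripolar masses shows that $\sigma$ gives mass at least $\eps^n$ to copies of its support shrunk by a factor $\eps$. This bounds the dimension.

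To construct complete flats we use the formula $\max_i(\varphi_i+t_i)$ of \cite{dm}, for which we need substitutes for the potentials of divisors. We consider potentials that are pluriharmonic wherever they lie above a smooth ``floor'', and lower the floor one ball at a time. Inside the ball we approximate by divisors, following Duval--Sibony \cite{ds} and Guedj \cite{gue}. A second $\bar\partial$-problem removes the gluing error exactly. The depth gained at each step does not depend on the potential, so the floor can be sent to $-\infty$.

\bsni\textbf{Structure of the paper.} Section 1 lists the pluripotential theory that we use. Section 2 proves Theorem A. Sections 3 and 4 prove the two halves of Theorem B. Section 5 proves Theorem C and ends with open questions.

\section{Geodesics and their spectral measures.}

\subsection{Finite energy potentials.}

We write $dd^c=\frac i\pi\partial\bar\partial$ and $\theta_u=\theta+dd^cu$, and call $u$ \textit{$\theta$-pluriharmonic} on an open set if $\theta_u=0$ there. We fix a smooth volume form $dV$ of mass one. For usc functions $f_i$, let $P(f_1,\dots,f_m)$ be the largest $\theta$-psh function below all of them. Set $V_\theta=P(0)$ and $\cH=\{P(f):f\in C^\infty(X)\}$.

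Let $\MA(u)=\mathrm{vol}(\theta)^{-1}\langle\theta_u^n\rangle$, where the brackets denote the non-pluripolar product \cite{begz}. Then $u\in\cE^p$ means that $\MA(u)$ has mass one and integrates $|u-V_\theta|^p$.

A \textit{subgeodesic} is a family $(w_s)_{0<s<1}$ such that $(x,z)\mapsto w_{\re z}(x)$ is psh with respect to the pull-back of $\theta$. For $u,v\in\cE^1$, the geodesic $[u,v]_s$ is the largest subgeodesic whose upper limits at $0$ and $1$ are at most $u$ and $v$. It is increasing in $u$ and $v$, and
\begin{gather*}
P(u,v)\leq[u,v]_s\leq(1-s)u+sv,\\
[u+a,v+b]_s=[u,v]_s+(1-s)a+sb\qquad(a,b\in\R).
\end{gather*}
We will use the following known facts.

\begin{enumerate}
\item[(F1)] Non-pluripolar products are multilinear and local in the plurifine topology \cite{begz}. Their total masses depend only on the singularity types \cite{wn,ddlb}. The measure $\MA(V_\theta)$ has bounded density \cite{ddla}. If $u,v$ are $\theta$-psh and $w=P(u,v)\not\equiv-\infty$, then \cite[Lemma 3.7]{ddlb}
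$$\MA(w)\leq\mathbf 1_{\{w=u\}}\MA(u)+\mathbf 1_{\{w=v\}}\MA(v).$$
\item[(F2)] The space $\cE^p$ is stable under $P$, and contains every $\theta$-psh function lying above one of its elements. The Monge--Amp\`ere energy $E:\cE^1\to\R$ is increasing and concave, with $E(u+c)=E(u)+c$. If $s\mapsto E((1-s)u+sv)$ is affine, then $u-v$ is constant. See \cite{begz,bbgz,ddla}; the last statement follows from the variational characterisation and uniqueness of solutions of Monge--Amp\`ere equations.
\item[(F3)] A geodesic is an affine map on $[0,1]$, the energy $E$ is affine along it, and $\inf_s[u,v]_s=P(u,v)$ \cite{dr,ddla,ddlc}.
\item[(F4)] The space $(\cE^p,d_p)$ is complete. The curves $[u,v]_s$ are constant speed metric geodesics, and are the only ones if $p>1$. Any $u\in\cE^p$ is the limit of a decreasing sequence in $\cH$, and such sequences converge for $d_p$. For $u,v\in\cH$ and $u_s=[u,v]_s$,
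$$d_p(u,v)^p=\int_X|\dot u_0|^p\,\MA(u).$$
See \cite{dar,gup}; we normalise the volume to one.
\item[(F5)] On $\cE^1$ one has
\begin{equation}\label{eq_d1}
d_1(u,v)=E(u)+E(v)-2E(P(u,v)).
\end{equation}
The operator $P$ is $1$-Lipschitz for $d_1$ in each variable, and $\sup_Xu\leq C(1+d_1(u,V_\theta))$ \cite[Section 3]{ddlc}.
\end{enumerate}
By \eqref{eq_d1}, two ordered potentials with the same energy are equal. The next lemma is the convexity argument of Berman--Darvas--Lu \cite{bdl}, together with its equality case.

\begin{lemma}\label{lem_conv}
If $v_s,w_s$ are geodesics in $\cE^1$, then
$$d_1(v_s,w_s)\leq(1-s)d_1(v_0,w_0)+sd_1(v_1,w_1).$$
If equality holds, then $P(v_s,w_s)=[P(v_0,w_0),P(v_1,w_1)]_s$.
\end{lemma}
\begin{proof}
By monotonicity, $[P(v_0,w_0),P(v_1,w_1)]_s\leq P(v_s,w_s)$. Apply $E$ to both sides, and use (F3) and \eqref{eq_d1}.
\end{proof}

\subsection{The spectral measure of two potentials.}

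We need a finite energy version of Berndtsson's measure \cite{ber1}.

\begin{lemma}\label{lem_mu}
For $u,v\in\cE^1$, there is a unique probability measure $\mu_{u,v}$ on $\R$ such that $d_1(u,v-c)=\int|\lambda-c|\,d\mu_{u,v}(\lambda)$ for all $c\in\R$. Its image under $\lambda\mapsto-\lambda$ is $\mu_{v,u}$. Moreover:
\begin{enumerate}
\item if $u,v\in\cE^p$, then $d_p(u,v)^p=\int|\lambda|^p\,d\mu_{u,v}$;
\item if $\psi\leq v$ is $\theta$-psh, then $\mu_{u,v}([c,\infty))\geq\MA(\psi)(\{\psi>u+c\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Uniqueness follows by differentiating twice in $c$, and it implies the symmetry.

If $u,v\in\cH$, then $\mu_{u,v}=(\dot u_0)_*\MA(u)$ has the required property and satisfies (1), by (F4). Its quantile function $Q_{u,v}$ on $(0,1)$ increases with $v$, since $\dot u_0$ does. By symmetry, it decreases with $u$.

For $u,v\in\cE^p$, choose $u_j\searrow u$ and $v_l\searrow v$ in $\cH$. The functions $Q_{u_j,v_l}$ are bounded in $L^p$ and monotone in each index. Hence $Q=\lim_j\lim_lQ_{u_j,v_l}$ exists in $L^p$, and $\|Q-c\|_{L^q}=d_q(u,v-c)$ for $q\leq p$. The law of $Q$ is the required measure, and (1) holds.

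For (2), assume first that $u,v\in\cH$, and put $w=P(u,\psi-c)$. It has the singularity type of $\psi$, hence the same mass. Since $\{w=\psi-c\}\subset\{\psi\leq u+c\}$, (F1) gives
$$\MA(u)(\{w=u\})\geq\MA(\psi)(\{\psi>u+c\}).$$
As $w+cs\leq[u,v]_s$, we have $\dot u_0\geq c$ on $\{w=u>-\infty\}$. This proves (2) in $\cH$. In general, apply this to $(u_j,v_l)$ and pass to the weak limit. This is allowed because $[c,\infty)$ is closed and the sets $\{\psi>u_j+c\}$ increase to $\{\psi>u+c\}$.
\end{proof}

\section{Extending a flat.}

\subsection{Plurisubharmonicity in the parameters.}

In this subsection $\Omega\subset\R^k$ is open and convex, and $u:\Omega\to\cE^1$ is affine. For each $x$, the function $t\mapsto u_t(x)$ is convex. It is therefore either finite and continuous, or identically $-\infty$.

\begin{lemma}\label{lem_par}
For $a\in\R^k$, the map $t\mapsto P(u_t,u_{t+a})=\inf_{0\leq s\leq1}u_{t+sa}$ is affine on $\Omega\cap(\Omega-a)$.
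\end{lemma}
\begin{proof}
We first show that parallel segments have the same length, a familiar property of affine maps (compare \cite{hl}). Let $t,t'\in\Omega\cap(\Omega-a)$. For small $\eps>0$, write $t=(1-\eps)t''+\eps t'$ with $t''\in\Omega$. Then $t+\eps a=(1-\eps)t''+\eps(t'+a)$, and Lemma \ref{lem_conv} gives
$$\eps\,d_1(u_t,u_{t+a})=d_1(u_t,u_{t+\eps a})\leq\eps\,d_1(u_{t'},u_{t'+a}).$$
Thus $d_1(u_t,u_{t+a})$ does not depend on $t$. We conclude by the equality case of Lemma \ref{lem_conv}.
\end{proof}

The next property is part of Berndtsson's definition of a multidimensional geodesic, to which he attaches a Duistermaat--Heckman measure \cite{ber2}. It turns out to be automatic.

\begin{proposition}\label{prop_psh}
The function $(x,\zeta)\mapsto u_{\re\zeta}(x)$ is $\theta$-psh on $X\times(\Omega+i\R^k)$.
\end{proposition}
\begin{proof}
If $t$ lies in a simplex with vertices $t_i\in\Omega$, then $u_t\leq\max_iu_{t_i}$. Using small simplices around a point, we see that $u$ is usc on $X\times\Omega$.

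Let $Q\subset\Omega$ be a closed box and $\tau\in\R^k$. Apply Lemma \ref{lem_par} to the affine map $u_t-\langle t,\tau\rangle$, successively along the $k$ edge directions of $Q$. This shows that $\psi_\tau=\inf_{t\in Q}(u_t-\langle t,\tau\rangle)$ is $\theta$-psh. By the existence of subgradients, $u_t=\sup_\tau(\psi_\tau+\langle t,\tau\rangle)$ for $t$ in the interior of $Q$. A usc supremum of psh functions is psh.
\end{proof}

\subsection{Rooftop envelopes of an affine map.}

Now let $\Omega\subset\R^k$ be convex with nonempty interior, and let $u:\Omega\to\cE^1$ be affine. For $y=(t,c)\in\Omega\times\R$, put $u_y=u_t+c$. This is again an affine map. For $g=\min_i(\ell_{t_i}+c_i)\in\cC_0(\Omega)$, set
$$u^g=P(u_{t_1}+c_1,\dots,u_{t_m}+c_m).$$

This depends only on the function $g$. Indeed, if $\ell_t+c\geq g$, Farkas' lemma gives convex coefficients $\lambda_i$ with $t=\sum\lambda_it_i$ and $c\geq\sum\lambda_ic_i$. For any $\theta$-psh function $w$, the set $\{y:u_y\geq w\}$ is convex. Hence $u_t+c\geq u^g$, and $u^g$ is the largest $\theta$-psh function below all the $u_t+c$ with $\ell_t+c\geq g$.

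The three algebraic identities of Theorem A(1) now hold on $\cC_0(\Omega)$ by definition.

\begin{proposition}\label{prop_aff}
The map $g\mapsto u^g$ is affine on $\cC_0(\Omega)$.
\end{proposition}
\begin{proof}
Moving the $t_i$ slightly towards an interior point of $\Omega$ changes all the potentials involved by little in $d_1$, by (F5) and Lemma \ref{lem_conv}. We may thus assume that $\Omega$ is open.

Let $g_0,g_1\in\cC_0(\Omega)$, and let $K_0,K_1\subset\Omega\times\R$ be the convex hulls of the points $(t_i,c_i)$ defining them. Then $g_s=(1-s)g_0+sg_1$ is defined by the vertices of $K_s=(1-s)K_0+sK_1$. Put
\begin{equation}\label{eq_m}
m_s=\inf_{y\in K_s}u_y=\inf_{y_0\in K_0,\,y_1\in K_1}[u_{y_0},u_{y_1}]_s.
\end{equation}
We saw above that $m_s\geq u^{g_s}$.

For small $\eps>0$, the set of $(s,y)$ with $0<s<1$ and $\mathrm{dist}(y,K_s)<\eps$ is open and convex. By Proposition \ref{prop_psh} and Kiselman's minimum principle \cite[Theorem I.7.5]{dem}, the infimum of $u_y$ over its fibre at $s$ is a subgeodesic. As $\eps\to0$, these subgeodesics increase to $m$, which is usc by \eqref{eq_m}. So $m$ is a subgeodesic.

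The case $K_0=K_1$ shows that the infimum of $u_y$ over any polytope is $\theta$-psh. It lies below the values at the vertices, so $m_s=u^{g_s}$ for all $s\in[0,1]$.

Finally, \eqref{eq_m} gives $m_s\leq(1-s)m_0+sm_1$, so $m_s\leq[m_0,m_1]_s$ by definition of the geodesic. Since geodesics increase with their endpoints, \eqref{eq_m} also gives $m_s\geq[m_0,m_1]_s$.
\end{proof}

\subsection{Proof of Theorem A.}

\begin{proof}[Proof of (1)]
Assume first that $W=\R^k$. By Proposition \ref{prop_aff} and (F3), $\Lambda(g)=E(u^g)-E(u_0)$ is affine on $\cC_0(\Omega)$, with $\Lambda(0)=0$. It extends linearly to
$$\cL=\{r(g-h):r\geq0,\ g,h\in\cC_0(\Omega)\}.$$
The vector space $\cL$ contains the affine functions. It is a lattice, because $\min(g-h,0)=\min(g,h)-h$. The functional $\Lambda$ is positive, since $g\geq h$ implies $u^g\geq u^h$, and $\Lambda(1)=1$. By \eqref{eq_d1},
\begin{equation}\label{eq_lambda}
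d_1(u^g,u^h)=\Lambda(|g-h|).
\end{equation}

Choose a basis $e_1,\dots,e_k\in\Omega$ of $W$, and let $|\tau|=\max_i|\ell_{e_i}(\tau)|$. For $R>0$ we have $(|\lambda|-R)_+=\frac12(|\lambda-R|+|\lambda+R|)-R$. Hence \eqref{eq_lambda} and Lemma \ref{lem_mu} give
$$\Lambda\big((|\tau|-R)_+\big)\leq\sum_i\int(|\lambda|-R)_+\,d\mu_{u_0,u_{e_i}}\longrightarrow0\qquad(R\to\infty).$$
Let $F_j\in\cL$ decrease pointwise to $0$, with $F_1\leq C(1+|\tau|)$. Then
$$F_j\leq\sup_{|\tau|\leq2R+1}F_j+2C(|\tau|-R)_+,$$
so $\Lambda(F_j)\to0$ by Dini's theorem. By the Daniell--Stone theorem, $\Lambda$ is integration against a unique Borel probability measure $\sigma$.

Applying \eqref{eq_lambda} to $g$ and $h-c$ for all $c$, we find $\mu_{u^g,u^h}=(h-g)_*\sigma$. Lemma \ref{lem_mu}(1) now gives $d_q(u^g,u^h)=\|g-h\|_{L^q(\sigma)}$ on $\cC_0(\Omega)$ for $q\leq p$. In particular $\cC_0(\Omega)\subset L^p(\sigma)$.

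For general $W$, choose a basis contained in $\Omega$ and apply the above to the spans of its finite subsets. The resulting measures are compatible, by uniqueness, and Kolmogorov's theorem gives $\sigma$ on $W^*$. The identities persist, as each involves finitely many basis vectors.

By completeness, the map extends isometrically to $\cC^p$. The algebraic identities and affineness pass to the limit, by (F5) and Lemma \ref{lem_conv}. Lastly, $u^g\leq u^h+c$ is equivalent to $u^{\min(g,h+c)}=u^g$, hence to $g\leq h+c$ almost everywhere. This gives the $L^\infty$ identity.
\end{proof}

\begin{proof}[Proof of (2)]
After a linear change of parameter, $[0,1]\subset\Omega$. If $\sigma=\delta_c$, then $u_t=u_0+ct$, which is excluded.

Suppose that $\sigma((a,b))=0$ for some $a<b$ with $m=\sigma((-\infty,a])\in(0,1)$. Put $\psi_c=P(u_0,u_1-c)$. Then
$$E(\psi_c)=E(u_0)+\int\min(0,\tau-c)\,d\sigma(\tau)$$
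is affine in $c\in[a,b]$, with slope $-m$. Now $\psi_{(1-s)a+sb}\geq(1-s)\psi_a+s\psi_b$, and $E$ is increasing and concave. So $E((1-s)\psi_a+s\psi_b)$ is affine in $s$, and the inequality is an equality. By (F2), $\psi_c=\psi_a-m(c-a)$ for $c\in[a,b]$. For $a<c<b$ this yields
$$\psi_c\leq u_0-m(c-a),\qquad\psi_c\leq u_1-c-(1-m)(b-c),$$
which contradicts the maximality of $\psi_c$. The support of $\sigma$ is thus an interval of positive length.

A continuous concave function on this interval is a decreasing limit of minima of finitely many of its tangent lines. If it is in $L^p(\sigma)$ and has slopes in $\Omega$, it therefore belongs to $\cC^p$. These functions span an infinite-dimensional space.

For the last sentence of the theorem, use the geodesic joining the two points. If they differ by a constant, use any nontrivial geodesic starting at one of them.
\end{proof}

\begin{remark}\label{rem_rwn}
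The embedding $f\mapsto\phi^f$ of \cite{rwn} is $d_2$-isometric, hence affine. It reverses order, and $\phi^{f+c}=\phi^f-c$. As it is also $d_1$-isometric, \eqref{eq_d1} shows that $\phi^{\max(f,f')}\leq P(\phi^f,\phi^{f'})$ have the same energy, so they coincide. Thus $\phi^f=u^{-f}$ for the ray $u_t=\phi^{-\ell_t}$, first for piecewise affine $f$ and then by density.
\end{remark}

\section{The spectral measure of a complete flat.}\label{sec_rank}

Let $u:\R^k\to\cE^1$ be affine, with spectral measure $\sigma$.

\subsection{The body of a complete flat.}

The function $F(t)=\int_Xu_t\,dV$ is convex, and $F(t)\leq\sup_Xu_t\leq F(t)+C$. By (F5), $F(t)\leq C(1+|t|)$. Its recession function $h(t)=\lim_{s\to\infty}F(st)/s$ is therefore the support function of a compact convex set $\Delta\subset\R^k$. We call $\Delta$ the \textit{body} of $u$, and denote its relative interior by $\Delta^\circ$.

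When $u_0(x)$ is finite, let $h_x$ be the recession function of $t\mapsto u_t(x)$. Then $h_x\leq h$, while $\int_Xh_x(t)\,dV=h(t)$ by monotone convergence. Considering rational $t$, we get $h_x=h$ for almost every $x$. This has two consequences. First,
\begin{equation}\label{eq_lip}
u_0-h(-t)\leq u_t\leq u_0+h(t).
\end{equation}
By Theorem A, $\ell_t\leq h(t)$ holds $\sigma$-almost everywhere, so $\sigma(\Delta)=1$. Second, by convex duality \cite[Theorem 13.3]{roc}, the functions
$$\psi_\tau=\inf_{t\in\R^k}(u_t-\langle t,\tau\rangle),\qquad\tau\in\Delta^\circ,$$
are finite almost everywhere, and $u_0=\sup_{\tau\in\Delta^\circ}\psi_\tau$ almost everywhere. They are $\theta$-psh, by Proposition \ref{prop_psh} and Kiselman's principle.

\begin{lemma}\label{lem_mass}
Let $A\subset\R^k$ be compact and convex. If $\psi$ is $\theta$-psh and $\psi\leq u_t-\min_A\ell_t$ for all $t$, then $\sigma(A)\geq\int_X\MA(\psi)$.
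\end{lemma}
\begin{proof}
Let $g\in\cC_0(\R^k)$ be nonnegative on $A$. The hypothesis gives $\psi\leq u^{sg}$ for all $s>0$. By Lemma \ref{lem_mu}(2),
$$\sigma(\{sg\geq-R\})=\mu_{u_0,u^{sg}}([-R,\infty))\geq\MA(\psi)(\{\psi>u_0-R\}).$$
Letting $s\to\infty$ and then $R\to\infty$ gives $\sigma(\{g\geq0\})\geq\int_X\MA(\psi)$. The set $A$ is the intersection of a decreasing sequence of polytopes $\{g\geq0\}$.
\end{proof}

\subsection{Proof of Theorem B(2).}

Let $\tau\in\Delta^\circ$ and $0<\eps<1$. By \eqref{eq_lip}, Lemma \ref{lem_mass} applies to $A=(1-\eps)\tau+\eps\Delta$ and $\psi=(1-\eps)\psi_\tau+\eps u_0$. By multilinearity,
\begin{equation}\label{eq_homot}
\sigma\big((1-\eps)\tau+\eps\Delta\big)\geq\int_X\MA\big((1-\eps)\psi_\tau+\eps u_0\big)\geq\eps^n.
\end{equation}
Let $d=\dim\Delta$, and let $\lambda$ be the normalised Lebesgue measure of $\Delta$. Let $S\subset\Delta$ be closed, and let $S_\eps$ be its closed neighbourhood of radius $\eps\,\mathrm{diam}\,\Delta$. For fixed $y$, the set of $\tau\in S$ with $y\in(1-\eps)\tau+\eps\Delta$ has $\lambda$-measure at most $(\eps/(1-\eps))^d$, and it is empty unless $y\in S_\eps$. Integrating \eqref{eq_homot} over $S$ therefore gives
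$$\eps^n\lambda(S)\leq\Big(\frac{\eps}{1-\eps}\Big)^d\sigma(S_\eps).$$
Taking $S=\Delta$ and $\eps\to0$ shows that $d\leq n$. If $d=n$, we get $\lambda(S)\leq\sigma(S)$ for all closed $S$, so $\sigma=\lambda$.

If $u$ is injective, then so is $t\mapsto\ell_t|_\Delta$, by Theorem A. Hence $k\leq d+1\leq n+1$, and $k=n+1$ forces $d=n$.\qed

\section{Constructing complete flats.}

\subsection{Lowering the floor, I: in a ball.}

Let $\omega$ be a K\"ahler form on $X$.

\begin{definition}
A \textit{floor} is a smooth function $w$ with $\omega_w>0$. A \textit{cap} over $w$ is a continuous function $\psi\geq w$ on $X$ which is $\omega$-pluriharmonic on $\{\psi>w\}$.
\end{definition}

We recall two standard estimates. First, let $Z\subset X$ be a Stein open set and $\Phi$ a smooth function on it with $i\partial\bar\partial\Phi+\mathrm{Ric}\,\omega\geq\omega$. Then a smooth $\bar\partial$-closed $(0,1)$-form $\beta$ on $Z$ can be written as $\bar\partial g$ with
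\begin{equation}\label{eq_hor}
\int_Z|g|^2e^{-\Phi}\omega^n\leq C\int_Z|\beta|^2e^{-\Phi}\omega^n,
\end{equation}
whenever the right side is finite. The constant does not depend on $Z$ or $\Phi$ \cite[VIII.6]{dem}. Second, for small $r$ and smooth $g$ \cite{hw},
\begin{equation}\label{eq_hw}
|g(x)|\leq C\Big(r^{-n}\|g\|_{L^2(B(x,r))}+r\sup_{B(x,r)}|\bar\partial g|\Big).
\end{equation}
Below, $B_r$ denotes the ball of radius $r$ about the origin of a holomorphic chart.

\begin{proposition}\label{prop_step}
Let $w$ be a floor such that $\omega_w=dd^c\phi$ near $\overline{B_6}$, with $\phi$ convex on $B_6$. Let $0\leq\chi\in C_c^\infty(B_1)$ be such that $w-(n+1)\chi$ is a floor. Given caps $\psi_0,\dots,\psi_n$ over $w$ and $\eps>0$, there are caps $\psi'_0,\dots,\psi'_n$ over $w-\chi$ with
$$\psi_i'\leq\psi_i\leq\max(\psi'_i,w)+7\eps,\qquad\max_i\psi'_i\geq\max_i\psi_i-7\eps.$$
\end{proposition}

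The point is that the condition on $\chi$ involves neither the caps nor $\eps$.

\begin{proof}
Replacing $\omega$ by $\omega_w$, we assume that $w=0$. We perform the same construction for each cap, and drop the index $i$ when possible. Throughout, $k$ is a large integer and constants $C$ do not depend on $k$.

Put $U_s=\{\psi>s\}$ and $\psi^\eps=\max(\psi,\eps)$. On $U_0$, the function $\psi$ is smooth and $1/\psi$ is a strictly psh exhaustion. Thus $U_0$ is Stein, and $\psi^\eps$ is Lipschitz. The function $H=\phi+\psi$ is pluriharmonic on the Stein set $D=U_0\cap B_6$.

\medskip\noindent\textit{Step 1: approximation, as in \cite{ds}.} Let $0<s<s'$ and $r'<r\leq6$. Let $F_k$ be holomorphic on $U_s\cap B_r$ with $|F_k|\leq Ce^{kH}$, and extend it by zero to $B_r$. We claim that for large $k$ there is a holomorphic function $f_k$ on $B_r$ with
$$|f_k-F_k|\leq e^{k(\phi+s')}\quad\text{on }B_{r'}.$$

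Take $s<s''<s'$ and a cut-off function $\xi_0$ supported in $U_s$ and equal to $1$ on $U_{s''}$. Both $F_k\bar\partial\xi_0$ and $(1-\xi_0)F_k$ are $O(e^{k(\phi+s'')})$. Solve $\bar\partial g=F_k\bar\partial\xi_0$ on $B_r$, using \eqref{eq_hor} with $\Phi=2k\phi$. By \eqref{eq_hw} with radius $1/k$, we have $|g|\leq Ck^ne^{k(\phi+s'')}$ on $B_{r'}$. Then $f_k=\xi_0F_k-g$ proves the claim.

\medskip\noindent\textit{Step 2: the periods.} The period of a real pluriharmonic function $p$ along a loop $\gamma$ is $\frac1{\pi i}\int_\gamma\partial p\in\R$. All periods are integers exactly when $p=\log|F|$ with $F$ holomorphic.

Let $D'=U_{\eps/4}\cap B_5$, which is relatively compact in $D$. The image of $H_1(D',\Z)$ in $H_1(D,\mathbb Q)$ is then free of finite rank $m$. For $p$ pluriharmonic on $D$, let $\per(p)\in\R^m$ be its vector of periods on a basis of this image. Since $D$ is Stein, every class in $H^1(D,i\R)$ is represented by a closed holomorphic $1$-form. Taking real parts of primitives, we find pluriharmonic functions $p_1,\dots,p_m$ on $D$ whose period vectors form the standard basis. Put $p_0=0$.

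For each $k$, choose $r_k\in\sum_j[0,1)p_j$ with $\per(kH+r_k)\in\Z^m$. On $D'$ we can write
$$kH+r_k+p_j=\log|F_{j,k}|,\qquad 0\leq j\leq m,$$
and $C^{-1}e^{kH}\leq|F_{j,k}|\leq Ce^{kH}$. Apply Step 1 with $s'=\eps/3$, for one large value $k=k_0$ which we now fix. We get holomorphic functions $q_0,\dots,q_m$ on $B_5$ with $|q_j/F_{j,k_0}-1|<1/4$ on $D''=U_{\eps/2}\cap B_4$.

We add small constants to these functions, keeping the last bound with $1/2$ in place of $1/4$. By Sard's theorem, we can arrange the following for the family $(q^i_j)$ coming from all the caps:
\begin{equation}\label{eq_sard}
\text{$0$ is a regular value of each map $B_5\to\CC^l$ formed by $l$ distinct $q_j^i$.}
\end{equation}

On $D''$, the function $\log|q_j|$ is bounded, and its periods are those of $\log|F_{j,k_0}|$. The vectors $v_j=\per(k_0H+r_{k_0}+p_j)$ are integral and span $\R^m$. For each $k$, we can therefore choose $\lambda_j\in[1,2)$ with $k\,\per(H)-\sum\lambda_jv_j\in\Z^m$. Then
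$$kH=\log|F|+\sum_j\lambda_j\log|q_j|\quad\text{on }D'',$$
where $F$ is holomorphic and $C^{-1}e^{kH}\leq|F|\leq Ce^{kH}$. By Step 1, there is a holomorphic function $f$ on $B_4$ with $|f-F|\leq e^{k(\phi+\eps)}$ on $B_3$.

\medskip\noindent\textit{Step 3: general position.} Take a $1/k$-net of $N\leq Ck^{2n}$ points in $\overline{B_1}$. Let $L_\nu$ be complex affine functions whose real parts are the tangent planes to $\phi$ at these points. By convexity $\re L_\nu\leq\phi$, and $\max_\nu\re L_\nu\geq\phi-C/k$ on $\overline{B_1}$. We add to $f$ the function
$$N^{-1}e^{k\eps}\sum_\nu a_\nu e^{kL_\nu}.$$
The $a_\nu$ are uniformly distributed in the unit disc, and are independent for all $\nu$ and all caps. In every case
\begin{equation}\label{eq_f}
|f-F|\leq2e^{k(\phi+\eps)}\quad\text{on }B_3.
\end{equation}
Put
$$\tilde f=|f|e^{-k(\phi+\psi^\eps)},\qquad T=\tilde f\prod_j|q_j|^{\lambda_j}.$$
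By \eqref{eq_f}, Cauchy's estimates on balls of radius $1/k$, and $1\leq\lambda_j<2$,
\begin{equation}\label{eq_T}
\text{$\tilde f$ and $T$ are bounded by $C$ and $Ck$-Lipschitz on $B_2$.}
\end{equation}
We claim that the $a_\nu$ can be chosen so that
\begin{equation}\label{eq_cover}
\max_iT_i\geq k^{-C}\quad\text{on }B_1.
\end{equation}

For $x\in\overline{B_1}$ and small $\eta$, the probability that $\tilde f(x)\leq\eta$ is at most $CN^2\eta^2$. Indeed, if $k(\psi(x)-\eps)$ exceeds a large constant, then $\tilde f(x)\geq C^{-1}$ by \eqref{eq_f}. Otherwise, once the other coefficients are fixed, the event confines the coefficient of the nearest net point to a disc of radius $CN\eta$.

Call $x\in\overline{B_1}$ \textit{bad} if, for each $i$, one of the functions $\tilde f_i,|q^i_0|,|q^i_1|,\dots$ is at most $\eta$ at $x$. Fix one of the finitely many ways of selecting one such function for each $i$, and suppose that $l$ of the selected functions are of type $q$. By \eqref{eq_sard}, the part of $\overline{B_1}$ where these $l$ functions are at most $\eta$ is empty for small $\eta$ if $l=n+1$. If $l\leq n$, it is covered by $C\eta^{2l-2n}$ balls of radius $\eta$ centred in $\overline{B_1}$. If one of these balls contains a point that is bad for this selection, then the other $n+1-l$ selected functions are at most $Ck\eta$ at its centre, by \eqref{eq_T}. So the probability that a bad point exists is at most
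$$C\sum_{l\leq n}\eta^{2l-2n}(CN^2k^2\eta^2)^{n+1-l}\leq k^{C'}\eta^2.$$
For $\eta=k^{-C'}$ this is less than $1$, which proves \eqref{eq_cover}.

\medskip\noindent\textit{Step 4: gluing.} On $U_{2\eps}\cap B_3$, the function $G=\log(f/F)$ is holomorphic, and \eqref{eq_f} gives
\begin{equation}\label{eq_G}
|G|\leq Ce^{k(\eps-\psi)}\leq Ce^{-k\eps}.
\end{equation}
Take a cut-off function $\xi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. On $Y=U_{2\eps}\cup B_1$, define
$$h=\begin{cases}\psi+k^{-1}\re(\xi G)&\text{on }U_{2\eps},\\ k^{-1}\big(\log|f|+\sum_j\lambda_j\log|q_j|\big)-\phi=\psi^\eps+k^{-1}\log T&\text{on }B_1.\end{cases}$$
The two formulas agree on the overlap. The function $h:Y\to[-\infty,\infty)$ is continuous, it is smooth where finite, and $h\leq\psi^\eps+C/k$.

Let $Z_s=\{x\in Y:h+\chi>s\}$ and $Z=Z_{3\eps}$. Then $Z$ lies in $\operatorname{supp}\chi\cup\{\psi\geq5\eps/2\}$, a compact subset of $Y$ that does not depend on $k$. On $Z\cap B_1$ we have $\omega_h=0$. On the rest of $Z$ we have $\omega_h=O(e^{-k\eps})$, by \eqref{eq_G} and Cauchy's estimates. The hypothesis on $\chi$ thus gives, for large $k$,
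$$-dd^c(h+\chi)\geq C^{-1}\omega,\qquad-dd^c(h+(n+1)\chi)\geq C^{-1}\omega\qquad\text{on }Z.$$
In particular $1/(h+\chi-3\eps)$ is a strictly psh exhaustion of $Z$, so $Z$ is Stein.

Let $\beta=G\bar\partial\xi$ on $U_{2\eps}$ and $\beta=0$ on $B_1$. This is a smooth $\bar\partial$-closed form on $Y$. Where $\beta\neq0$, we have $\chi=0$ and $|\beta|e^{kh}\leq Ce^{k\eps}$, by \eqref{eq_G}. Hence \eqref{eq_hor} gives a function $g$ on $Z$ with $\bar\partial g=\beta$ and
\begin{equation}\label{eq_g}
\int_Z|g|^2e^{2k(h+(n+1)\chi)}\omega^n\leq Ce^{2k\eps}.
\end{equation}
Now $\xi G-g$ is holomorphic on $Z\cap U_{2\eps}$, and $g$ is holomorphic on $Z\cap B_1$. So $h-k^{-1}\re g$ is $\omega$-pluriharmonic on all of $Z$.

\medskip\noindent\textit{Step 5: the correction is small.} Let $x\in Z_{4\eps}$ and $r=k^{-2}e^{-k\chi(x)}$. We claim that $B(x,r)\subset Y$, and that $h\geq h(x)-C/k$ on this ball.

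If $\psi(x)\geq3\eps$, this follows from the first formula for $h$. If $\psi(x)<3\eps$, then $h(x)<4\eps$, so $\chi(x)>0$ and $B(x,r)\subset B_1$. Moreover
$$T(x)=e^{k(h(x)-\psi^\eps(x))}\geq e^{-k\chi(x)}.$$
By \eqref{eq_T}, $T\geq T(x)/2$ on the ball, and the claim follows.

Consequently $B(x,r)\subset Z$, and $h+(n+1)\chi\geq4\eps+n\chi(x)-C/k$ on this ball. By \eqref{eq_hw} and \eqref{eq_g},
$$|g(x)|\leq Ck^{2n}e^{nk\chi(x)}e^{k\eps}e^{-k(4\eps+n\chi(x))}+Ce^{-k\eps}=Ck^{2n}e^{-3k\eps}+Ce^{-k\eps}.$$
Thus $|g|\leq1$ on $Z_{4\eps}$ for large $k$.

\medskip\noindent\textit{Step 6: conclusion.} Set
$$\psi'=\max(h-k^{-1}\re g-5\eps,\,-\chi)\ \text{ on }Z_{4\eps},\qquad\psi'=-\chi\ \text{ elsewhere}.$$
This function equals $-\chi$ outside the compact subset $\{h+\chi\geq5\eps-1/k\}$ of $Z_{4\eps}$. It is therefore a cap over $-\chi$. Since $h\leq\psi^\eps+C/k$, we have $\psi'\leq\psi$.

On $Y$ we have $\psi'\geq h-5\eps-1/k$. Hence $\psi'\geq\psi-6\eps$ on $U_{2\eps}$, and $\psi\leq\max(\psi',0)+6\eps$ everywhere. This also gives the last inequality of the proposition wherever $\max_i\psi_i>2\eps$. At the remaining points it suffices to know that $\max_i\psi'_i\geq-5\eps$. On $B_1$ this follows from \eqref{eq_cover}, and outside $B_1$ from $\psi'_i\geq-\chi=0$.
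\end{proof}

\subsection{Lowering the floor, II: K\"ahler and big classes.}

We say that a continuous function with values in $[-\infty,\infty)$ is \textit{$\theta$-pluriharmonic with poles} if it is $\theta$-pluriharmonic where it is finite. On a connected open set, such a function is $\theta$-psh or identically $-\infty$.

\begin{theorem}\label{thm_poles}
Let $\psi_0,\dots,\psi_n$ be caps over a floor $w$, and let $\eps>0$. There are functions $\varphi_0,\dots,\varphi_n$ on $X$, $\omega$-pluriharmonic with poles, such that
$$\varphi_i\leq\psi_i\leq\max(\varphi_i,w)+\eps,\qquad\max_i\varphi_i\geq\max_i\psi_i-\eps.$$
\end{theorem}
\begin{proof}
Near each point, $\omega_w$ has a potential $|z|^2+O(|z|^3)$. After rescaling, we can cover $X$ by the unit balls of finitely many charts in which $\omega_w$ has a potential with positive definite real Hessian on $\overline{B_6}$. Let $\chi_1,\dots,\chi_M$ be a subordinate partition of unity.

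Fix $c>0$ small enough that, for each $a$, Proposition \ref{prop_step} applies to the floor $w-c(\chi_1+\dots+\chi_{a-1})$ and to $\chi=c\chi_a$. After these $M$ steps the floor is $w-c$, so the cycle can be repeated with the same $c$.

Choose errors $\eps_j$ with $\sum\eps_j\leq\eps$. We obtain floors $w_j$ decreasing uniformly to $-\infty$, and caps $\psi_i^j$ over $w_j$ decreasing to limits $\varphi_i$, with
$$\varphi_i\leq\psi^j_i\leq\max(\varphi_i,w_j)+\sum_{l\geq j}\eps_l,\qquad\max_i\varphi_i\geq\max_i\psi_i-\eps.$$
Thus $e^{\psi^j_i}\to e^{\varphi_i}$ uniformly, and $\varphi_i$ is continuous. Near a point where $\varphi_i$ is finite, we have $\psi_i^j>w_j$ for large $j$. So $\varphi_i$ is $\omega$-pluriharmonic there.
\end{proof}

\begin{proposition}\label{prop_big}
Let $\{\theta\}$ be big. There are a proper analytic subset $\Sigma\subset X$, a smooth function $\rho$ on $X^\circ=X\setminus\Sigma$ with $\theta_\rho>0$, and functions $\varphi_0,\dots,\varphi_n$ on $X^\circ$ that are $\theta$-pluriharmonic with poles, such that:
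\begin{enumerate}
\item $u=\max_i\varphi_i$ extends to an element of $\bigcap_p\cE^p$;
\item $\rho-u$ is bounded above, and tends to $-\infty$ along $\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
If the class is K\"ahler, let $w$ be any smooth function with $\theta_w>0$, and apply Theorem \ref{thm_poles} to $\psi_i=w$. We can take $\Sigma=\emptyset$ and $\rho=w$, and we have $w-\eps\leq u\leq w$.

In general we use Demailly's regularisation in the form of \cite[Theorem 3.2]{dp}. It says that a potential of a K\"ahler current is a decreasing limit of potentials of K\"ahler currents with analytic singularities. Each of these currents becomes a smooth form plus a divisor after blowing up smooth centres over its polar set.

Let $\rho_0\leq0$ be one such potential, with polar set $\Sigma$. For small $c>0$, the function $\rho=(1+c)\rho_0$ still defines a K\"ahler current, and $\rho-V_\theta\leq c\rho_0$. Put $v_\delta=(1-\delta)V_\theta+\delta\rho$.

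\medskip\noindent\textit{Floors.} Let $0<\delta<1$. Regularise $v_{\delta/2}$ to get $v'$ with $v_{\delta/2}\leq v'\leq1$, and put $w'=(1-\frac\delta4)v'+\frac\delta4\rho$. Then $v_{3\delta/4}\leq w'\leq v_{\delta/4}+1$, and the polar set of $w'$ is $\Sigma$.

On a common resolution for $v'$ and $\rho$, the smooth part of $\theta_{w'}$ dominates the pull-back of a K\"ahler form. It becomes K\"ahler when we add $\eta\log|s|$ to $w'$, for any small $\eta>0$. Here $s$ is the section of a suitable effective exceptional divisor, with a suitable metric such that $|s|\leq1$. Since $\log|s|\geq C\rho_0-C$, the function $w=w'+\eta\log|s|$ satisfies
$$v_\delta-1\leq w\leq v_{\delta/4}+1$$
for small $\eta$.

Let $w_j$ be this function for $\delta=\delta_j=8^{-j}$, $j\geq1$. The form $\theta_{w_j}$ extends from $X^\circ$ to a K\"ahler form $\omega_j$ on a modification $X_j\supset X^\circ$ of $X$. Also $w_j\leq1$, and $w_{j-1}-w_j\leq\delta_j(\rho-V_\theta)+2$ tends to $-\infty$ along $\Sigma$.

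\medskip\noindent\textit{Induction.} Put $\varphi_i^0=-\infty$. Suppose that $\varphi_i^{j-1}$ is $\theta$-pluriharmonic with poles on $X^\circ$ and, if $j\geq2$, that $\varphi_i^{j-1}-w_{j-1}$ is bounded above. Then $\max(\varphi_i^{j-1}-w_j,-j)$ equals $-j$ near $X_j\setminus X^\circ$. It is thus a cap over the constant floor $-j$ on $(X_j,\omega_j)$.

Apply Theorem \ref{thm_poles} with $\eps=2^{-j}$, and add $w_j$ back. We get functions $\varphi^j_i\leq0$ satisfying the induction hypothesis, with
\begin{gather*}
|\max(\varphi_i^j,w_j-j)-\max(\varphi_i^{j-1},w_j-j)|\leq2^{-j},\\
\max_i\varphi^j_i\geq\max(\max_i\varphi_i^{j-1},w_j-j)-2^{-j}.
\end{gather*}
For each $M$, the sequence $\max(\varphi_i^j,-M)$ converges uniformly. The limits $\varphi_i=\lim_j\varphi_i^j$ are therefore $\theta$-pluriharmonic with poles. Their maximum $u$ extends to a $\theta$-psh function on $X$, and
$$v_{\delta_j}-j-2\leq u\leq V_\theta\qquad(j\geq1).$$
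The case $j=1$ gives (2).

\medskip\noindent\textit{Energy.} Let $v=\max(u,V_\theta-2j-9)$. We apply Lemma \ref{lem_mu}(2) twice, first with $\psi=v_{\delta_j}-j-2$ and then with $\psi=(v+V_\theta)/2$:
\begin{align*}
\mu_{V_\theta,v}([-j-3,\infty))&\geq(1-\delta_j)^n\MA(V_\theta)(\{\rho>V_\theta-8^j\})\geq1-C8^{-j},\\
\mu_{v,V_\theta}([j+4,\infty))&\geq2^{-n}\MA(v)(\{v<V_\theta-2j-8\}).
\end{align*}
In the first line we used that $\MA(V_\theta)$ has bounded density and that $\rho$ is integrable. By the symmetry of $\mu$ and plurifine locality,
$$\MA(u)(\{u\geq V_\theta-2j-8\})\geq1-C8^{-j},$$
with $C$ independent of $j$. This proves (1).
\end{proof}

\subsection{Proof of Theorem B(1).}

With the notation of Proposition \ref{prop_big}, let
$$u_t=\max_{0\leq i\leq n}(\varphi_i+t_i),\qquad t\in\R^{n+1},$$
extended across $\Sigma$. Since $|u_t-u_{t'}|\leq\max_i|t_i-t'_i|$, each $u_t$ lies in $\bigcap_p\cE^p$.

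We show that $u$ is affine. Let $t(s)=(1-s)a+sb$ and $v_s=[u_a,u_b]_s$. The family $u_{t(s)}$ is a subgeodesic, so $u_{t(s)}\leq v_s$. Suppose that this inequality is strict somewhere on $X^\circ$. Choose $C$ with $\rho+1-C\leq u_{t(s)}$ for all $s\in[0,1]$. For small $\delta>0$, the function
$$\Psi=(1-\delta)v_s+\delta(\rho+s^2-C)-u_{t(s)}$$
is positive somewhere on $X^\circ\times[0,1]$. It is usc, and nonpositive for $s=0,1$. It tends to $-\infty$ along $\Sigma$, because $v_s-u_{t(s)}$ is bounded above. So it attains its maximum at a point $(x_0,s_0)$ with $0<s_0<1$.

Write $s=\re z$. Near $(x_0,s_0)$, only those functions $\varphi_i+t_i(s)$ which equal $u_{t(s)}$ at that point matter. Their differences from one of them are the real parts of at most $n$ holomorphic functions of $(x,z)$ vanishing at $(x_0,s_0)$. As there are $n+1$ variables, the common zero set contains a nonconstant holomorphic disc centred at that point. On this disc $u_{t(s)}$ agrees with a single $\theta$-pluriharmonic function. So $\Psi$ is subharmonic on the disc, and it is not constant, because $\rho+s^2$ is strictly $\theta$-psh. This contradicts the maximum principle. Hence $u$ is affine.

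No $\varphi_i$ is identically $-\infty$. Otherwise $u_0$ would be, locally on $X^\circ$, a maximum of at most $n$ $\theta$-pluriharmonic functions. Then $\theta_{u_0}$ would locally be pulled back from $\CC^{n-1}$, and $\MA(u_0)$ would vanish.

Therefore $u_{st}(x)/s\to\max_it_i$ as $s\to\infty$, for almost every $x$. The body of $u$ is thus the standard simplex $\Delta_n\subset\R^{n+1}$. It has dimension $n$, so by Section \ref{sec_rank} the spectral measure is its normalised Lebesgue measure. On $\Delta_n^\circ$, every concave function is a decreasing limit of elements of $\cC_0(\R^{n+1})$. Theorem A now gives Theorem B(1). Restricting to affine functions embeds Euclidean $\R^{n+1}$ into $\cE^2$.\qed

\medskip In a K\"ahler class we have $\Sigma=\emptyset$ and $w-\eps\leq u_0\leq w$. Together with the $L^\infty$ identity of Theorem A, this proves Remark 1. The currents in Remark 2 are the $\theta_{\varphi_i}$, since $-\varphi_i$ is a strictly psh exhaustion of $\{\varphi_i>-\infty\}$.

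\section{Two obstructions.}

In this section $\theta=\omega$ is a K\"ahler form.

\subsection{Extreme points.}

Let $\omega$ be the curvature of a smooth metric $|\cdot|$ on an ample line bundle $L$. We identify the continuous psh metrics on $L$ with $\mathcal P=C^0(X)\cap\PSH(X,\omega)$, which is complete for the uniform distance.

\begin{theorem}\label{thm_ext}
There is a dense $G_\delta$ subset $\mathcal G\subset\mathcal P$ such that, if $\phi\in\mathcal G$ is the midpoint of a geodesic $(u_t)_{-1\leq t\leq1}$ in $\cE^1$, then $u_t=\phi+ct$ for some $c\in\R$.
\end{theorem}
\begin{proof}
Fix $x_0\in X$, and set
$$M(\phi)=\sup\Big\{\int_X(\phi-\psi)\,dV:\ \psi\in\PSH(X,\omega),\ \psi\leq\phi,\ \psi(x_0)=\phi(x_0)\Big\}.$$
Potentials with bounded supremum form a relatively compact set in $L^1$, and $\psi\mapsto\psi(x_0)$ is usc for the $L^1$ topology. Hence $M$ is usc on $\mathcal P$, and $\mathcal G=\{M=0\}$ is a $G_\delta$.

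Let $\phi=u_0\in\mathcal G$, and let $c$ be a subgradient of $t\mapsto u_t(x_0)$ at $0$. By (F3), $\inf_t(u_t-ct)$ is $\omega$-psh. It lies below $\phi$ and touches it at $x_0$, so it equals $\phi$. Thus $u_{\pm1}\geq\phi\pm c$. Since $E(u_1)+E(u_{-1})=2E(\phi)$, both inequalities are equalities.

It remains to prove density. By the maximum principle, $\phi\in\mathcal G$ as soon as $\phi$ is $\omega$-pluriharmonic on a connected open set of full measure containing $x_0$.

The functions $m^{-1}\log\max_{0\leq j\leq N}|s_j|$, where the $s_j\in H^0(X,mL)$ have no common zero, are dense in $\mathcal P$, by regularisation and \cite{tian}. Replacing the $s_j$ by powers, we can make $m$ as large as we like without changing this function or $N$. For $a\in\CC$, put $s(a)=\sum a^js_j$.

Let $K$ be the middle-third Cantor set, translated by $iy$ with $|y|\leq1$ so that it misses the roots of $a\mapsto s(a)(x_0)$. Let $\nu$ be its Cantor measure, whose logarithmic potential is continuous. Factoring polynomials into linear terms shows that
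$$b\mapsto\int\log\Big|\sum_jb_ja^j\Big|\,d\nu(a)-\log\max_j|b_j|$$
is continuous on $\mathbb P^N$, and is bounded by a constant $C_N$ independent of $y$. Hence
$$\phi=\frac1m\int\log|s(a)|\,d\nu(a)$$
belongs to $\mathcal P$, and is within $C_N/m$ of the given function. It is $\omega$-pluriharmonic outside the compact set $S=\bigcup_{a\in K}\{s(a)=0\}$, which does not contain $x_0$.

Consider the hypersurface $\{(x,a):s(a)(x)=0\}$ of $X\times\CC$. The coordinate $a$ is nonconstant on each component that meets $X\times K$. Away from an analytic set of dimension at most $n-1$, the part lying over $K$ is therefore locally a piece of $K\times\CC^{n-1}$. Its projection $S$ has Hausdorff dimension at most $2n-2+\log2/\log3<2n-1$. So $X\setminus S$ is connected and has full measure, and $\phi\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Let $u$ be an affine map on a convex cone with apex $0$, such as an embedding of \cite{rwn}. Each $u_t$ is the midpoint of $u_0$ and $u_{2t}$. If $u_t\in\mathcal G$, then $u_t-u_0$ is constant, by Theorem \ref{thm_ext}.
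\end{proof}

\subsection{Bodies of complete flats.}

\begin{theorem}\label{thm_facets}
Let $u:\R^{n+1}\to\cE^1(X,\omega)$ be affine and injective. If its body $\Delta$ is a simple polytope with $N$ facets, then $N\leq n+h^{1,1}(X)$.
\end{theorem}

Equality holds for the moment polytope of a toric manifold. The first half of the proof extends the description of lines on Riemann surfaces given in \cite{dm}.

We use three more facts from \cite{begz} and \cite[Section 2]{ddlb}. The current $\langle\omega_\psi\rangle$ is the restriction of $\omega_\psi$ to $\{\psi>-\infty\}$, and it is closed. In K\"ahler classes, the mass of a non-pluripolar product is at most the corresponding intersection number. This mass is unchanged when a factor $\omega$ is replaced by $\omega_v$ with $v\in\cE^1$.

\begin{proof}
By Theorem B(2), both inequalities in \eqref{eq_homot} are equalities. Expanding the middle term gives $\int\langle\omega_{\psi_\tau}\wedge\omega_{u_0}^{n-1}\rangle=0$. Hence $\langle\omega_{\psi_\tau}\rangle=0$ for $\tau\in\Delta^\circ$.

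Let $\psi=\psi_{(1-s)\tau+s\tau'}$ and $\psi'=(1-s)\psi_\tau+s\psi_{\tau'}$, so that $\psi'\leq\psi$. The potential $w=\log(e^\psi+e^{\psi'})$ has the singularity type of $\psi$, so $\langle\omega_w\rangle=0$. On the other hand, local regularisation and Fatou's lemma give
$$\omega_w\geq e^{\psi+\psi'-2w}\,\tfrac i\pi\,\partial(\psi-\psi')\wedge\bar\partial(\psi-\psi').$$
The right side is absolutely continuous, so it vanishes, and $\psi-\psi'$ is constant. Thus $\varphi_\tau=\psi_\tau-\int\psi_\tau\,dV$ depends on $\tau$ affinely, in the ordinary sense. It extends by continuity in $L^1$ to such a family of $\omega$-psh functions on $\Delta$.

For a polytope $A\subset\Delta$, let $\varphi_A$ be the maximum of the $\varphi_\tau$ over its vertices, and let $S_A=\langle\omega_{\varphi_A}\rangle$. Both depend affinely on $A$ for Minkowski combinations. As $u_0=\sup\psi_\tau\leq\varphi_\Delta+C$, we have $\varphi_\Delta\in\cE^1$. If $A\subset\Delta^\circ$, Lemma \ref{lem_mass} applies to $\varphi_A-C$ for large $C$, and gives
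\begin{equation}\label{eq_SA}
\sigma(A)\geq\int_X\langle S_A^n\rangle\Big/\int_X\omega^n.
\end{equation}

Fix $\tau\in\Delta^\circ$, and let $A_0=\frac12(\tau+\Delta)$. Then $S_{A_0}=\frac12\omega_{\varphi_\Delta}$ has full mass in the class $\frac12\{\omega\}$. For small $b\in\R^N$, let $A_b$ be obtained by adding $b$ to the support numbers of $A_0$. Since $A_0$ is simple, $A_b$ depends affinely on $b$, and so does $\{S_{A_b}\}\in H^{1,1}(X,\R)$.

Let $b$ be a small vector in the kernel of the linear part of this last map. The currents $S_{A_{\pm b}}$ lie in $\frac12\{\omega\}$ and their average has full mass. By multilinearity, each of them has full mass. So \eqref{eq_SA} gives $\sigma(A_{\pm b})\geq2^{-n}=\sigma(A_0)$. Since $A_0=\frac12(A_b+A_{-b})$, the equality case of the Brunn--Minkowski inequality shows that $A_b$ is a translate of $A_0$. The kernel thus has dimension at most $n$.
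\end{proof}

\begin{proof}[Proof of Theorem C(2)]
Let $X$ be the blow-up of $\mathbb P^2$ at the node of an irreducible nodal cubic. Let $H$ be the pull-back of a line, $D$ the exceptional curve, and $L=2H-D$. Take the flag formed by the strict transform $C\sim3H-2D$ of the cubic and one of the two points of $C\cap D$.

The class $L-tC$ is nef for $0\leq t\leq\frac12$. For $\frac12\leq t\leq\frac23$, its Zariski decomposition is $(2-3t)H+(2t-1)D$. By \cite[Theorem 6.4]{lm}, the Okounkov body $\Delta$ is the pentagon with vertices
$$(0,0),\quad(\tfrac12,0),\quad(\tfrac23,\tfrac13),\quad(\tfrac12,\tfrac32),\quad(0,4).$$

Suppose that an embedding as in the statement exists. Place $\Delta$ in the plane $\tau_3=1$ of $\R^3$, and restrict the embedding to the functions $\ell_t$. This gives an injective affine map on $\R^3$, whose spectral measure is the normalised Lebesgue measure of its body $\Delta'$. Each $\ell_t$ has the same $L^p$ norms on $\Delta$ and on $\Delta'$. Taking $p$ even, we see that the two measures agree on even polynomials, so $\Delta'\cup-\Delta'=\Delta\cup-\Delta$. By connectedness $\Delta'=\pm\Delta$. As $5>2+h^{1,1}(X)=4$, this contradicts Theorem \ref{thm_facets}.
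\end{proof}

\subsection{Discussion and open questions.}\,

\bsni\textbf{Apartments.} By Theorem A, any two points share a flat, and a flat that is maximal for inclusion is stable under constants and rooftop envelopes. By Theorem \ref{thm_ext}, these flats cannot all be cones, and the potential $u^0$ in Remark 1 cannot be an arbitrary continuous potential. We do not know whether the question of \cite{rwn} also fails for smooth strictly positive metrics.

\bsni\textbf{Which bodies occur?} The simplex always occurs. In a K\"ahler class with $h^{1,1}(X)=1$, no other simple $n$-dimensional polytope does. We do not have a classification in general.

\bsni\textbf{Other settings.} Theorem C(2) concerns metrics, and all $p$ simultaneously. We have not treated the version for $p=2$ alone, or the version for filtrations in \cite{reb}. Nor have we treated classes with prescribed singularities.

\end{document}
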